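\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\lm}{\twoheadleftarrow}
\newcommand{\says}{\ \mathit{says}\ }
\newcommand{\pk}{\mathit{pk}}
\newcommand{\st}{\mathsf{st}}
\newcommand{\pubs}{\mathsf{pubs}}
\newcommand{\rng}{\mathsf{rng}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\leaf}{\mathsf{leaf}}
\newcommand{\dy}{\vdash_{\mathit{dy}}}
\newcommand{\deq}{\vdash_{\mathit{eq}}}
\newcommand{\da}{\vdash_{a}}
\newcommand{\dv}{\vdash_{\vee}}
\newcommand{\dn}{\vdash_{n}}
\newcommand{\dc}{\vdash_{c}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\rn}[1]{\mathsf{#1}}
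\newcommand{\rw}{\rightrightarrows}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}

\title{The insecurity problem for assertions\\ with full disjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The insecurity problem asks whether some execution of a cryptographic protocol reveals a secret to the intruder. Ramanujam, Sundararajan and Suresh showed that, for finitely many sessions, it is in NP when agents exchange assertions built from equality, conjunction and existential quantification. They left open what happens when disjunction is allowed. We answer this question. If one adds just the usual rules for disjunction, the problem becomes \emph{undecidable}, even for one session of a fixed protocol. It stays undecidable if agents may discard a case that equates two distinct names. If they may discard a case that equates two distinct ground terms, the problem is \emph{NEXPTIME-complete}, and is solvable in nondeterministic time $2^{O(d)}n^{O(1)}$, where $n$ is the input size and $d$ bounds the number of disjunctions in the sessions. No case is ever discarded in a protocol without disjunction. So the earlier NP bound is recovered at $d=0$, and it extends to logarithmically many disjunctions.
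\end{abstract}

\section{Introduction}

\subsection{Symbolic analysis with assertions}
In the Dolev-Yao model~\cite{DY83}, messages are terms, and the network is run by an intruder who takes them apart and builds new ones according to fixed rules. Ramanujam, Sundararajan and Suresh~\cite{RSS14,RSS17} added \emph{assertions} to this model. These are logical formulas about terms, which play the part of certificates. An agent may send an assertion only if it can derive it, and a recipient may use it in further derivations. Disjunction is the natural way for such a certificate to convey partial information.

\begin{example}\label{ex:intro}
A voter has encrypted the vote $1$ under a key $k$. She must certify that either her vote is $0$, or she holds an authorization $\alpha$. Writing $\bowtie$ for equality, she sends
\[
\exists x\,\exists y.\ \{x\}_y\bowtie\{1\}_k\ \wedge\ (x\bowtie 0\ \vee\ \alpha).
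\]
While $k$ is secret, an observer cannot look inside the ciphertext, and must consider both alternatives. Once $k$ is published, he obtains $x\bowtie1$. The first alternative now leads to $0\bowtie 1$, and if he is allowed to discard it, he can derive $\alpha$.
\end{example}

\subsection{Reasoning by cases}
As the example shows, a true disjunction can have a false case, and a proof system has to say what may be done in such a case. We start from the disjunction-free system of~\cite{RSS23} and consider three extensions.
\begin{itemize}
\item The system $\dv$ adds only the introduction and elimination rules for $\vee$.
\item The system $\dn$ also derives anything from an equality between two distinct names, in the manner of~\cite{RSS17}.
\item The system $\dc$ derives anything from an equality between two distinct ground terms. We call this the \emph{comparison rule}.
\end{itemize}
An agent who derives an equality in some case also holds both of its sides. So the comparison rule only lets the agent notice that two messages in its possession differ. It does not open any ciphertext.

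\subsection{Insecurity for finitely many sessions}
Rusinowitch and Turuani~\cite{RT03} proved that, when only terms are communicated, the existence of an attack with boundedly many sessions is NP-complete. The main theorem of~\cite{RSS23} extends the upper bound to assertions without disjunction. Both proofs show that the messages of an attack can be taken to have polynomial size. Section~5.3 of~\cite{RSS23} asks about full disjunction, and identifies contradictory cases as an obstacle to this method.

Our results are summarized below, where $n$ is the input size.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Instances & $\dc$ & $\dv$ and $\dn$\\
\hline
No disjunction & in NP \cite{RSS23} & in NP \cite{RSS23}\\
$O(\log n)$ disjunctions in the sessions & NP-complete & undecidable\\
Any disjunctions, no quantifiers & $\Sigma_2^p$-complete & undecidable\\
Unrestricted & NEXPTIME-complete & undecidable\\
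\hline
\end{tabular}
\end{center}
The three systems have the same attacks in the first row, so our upper bound contains that of~\cite{RSS23}. It makes no assumption about the consistency of cases. The NEXPTIME lower bound holds even for protocols in which no case is ever contradictory, and such protocols can require attacks of exponential size.

\subsection{Related work}
The closest work is~\cite{RSS23}, with its precursor~\cite{RSS22}. We use its model, its reduction of hypotheses to atomic ones, and its way of collecting witnesses in a substitution. The splitting of disjunctive hypotheses into cases is proposed in its Section~5.3 for the derivability problem. Disjunction with an active intruder was studied in~\cite{RSS14} for a propositional assertion language, where boundedly many disjunctions were shown not to raise the complexity of verification. That language has no quantifiers, and so does not include the language of~\cite{RSS23}.

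Our upper bound uses congruence closure~\cite{NO80}, a bound on witnesses in the spirit of~\cite{Koz81}, and the argument of~\cite{RT03} that a term matching no part of the protocol must have been assembled by the intruder. The new step is a bound on how much of the intruder's messages a single case can inspect, whether or not the case is contradictory.

Our undecidability proof draws on simultaneous rigid $E$-unification, shown undecidable in~\cite{DV96}. We borrow the use of equational hypotheses to perform substitutions from that line of work. We also use the technique of comparing a list with a shifted copy of itself~\cite{Pla95,Vea97}, in the form that encodes rewriting sequences~\cite{LV00,GJV00}. These results do not apply directly here, since the assertion calculus has a projection rule, and every assertion sent in a run must be derivable by its sender. We therefore give a direct reduction.

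\subsection{Organization of the paper}
Section~\ref{sec:model} presents the model. Section~\ref{sec:strategy} states the results and outlines the proofs. Section~\ref{sec:upper} proves the upper bounds, and Section~\ref{sec:lower} proves hardness and undecidability. Section~\ref{sec:disc} discusses what remains open.

\section{Modeling protocols with disjunction}\label{sec:model}

\subsection{Terms and their derivations}
Terms are built from a set $\cN$ of names and from variables, using a fixed finite set of operators of positive arity that includes pairing and $\pk$. A term is \emph{ground} if it has no variables. A term $f(t_1,\dots,t_r)$, also written $f(\bar t)$, is \emph{compound}, and the $t_j$ are its \emph{children}. We write $\st(\cdot)$ for the set of subterms. Substitutions are stored as directed acyclic graphs (DAGs), so the \emph{size} of $\sigma$ is $|\st(\rng\,\sigma)|$.

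Every operator has a constructor rule, which derives $f(\bar t)$ from its children. There is also a fixed finite set of destructor schemas. Each has a compound \emph{major premise}, possibly some further premises that are subterms of it, and one of its children as conclusion. All substitution instances of a schema are rules. We write $X\dy t$ if $t$ can be derived from $X$, and let $D(X)=\{t\mid X\dy t\}$. A compound term is \emph{open} for $X$ if all its children are in $D(X)$. We use two standard facts.
\begin{description}
\item[(D1)] If $X\dy t$ and $\rho(X)\subseteq D(Y)$ for a substitution $\rho$, then $Y\dy\rho(t)$.
\item[(D2)] In a smallest derivation of $t$ from $X$, no major premise is obtained by a constructor. So all major premises are in $\st(X)$, and all terms are in $\st(X\cup\{t\})$. In particular, $\dy$ is decidable in polynomial time, and every member of $D(X)$ is open or lies in $\st(X)$.
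\end{description}
The upper bounds hold for every such theory. For the lower bounds we use the \emph{standard theory} of pairing, $\pk$, and symmetric and asymmetric encryption, in which pairs can be split and $\pk$ has no destructor.

\subsection{Assertions}
Assertions are given by the grammar
\[
\alpha ::= t\bowtie u \mid P(t_1,\dots,t_r)\mid t\lm\ell\mid t\says\alpha\mid\alpha\wedge\alpha\mid\alpha\vee\alpha\mid\exists x.\alpha .
\]
Here $P$ is a predicate, and $t\lm\ell$ states that $t$ belongs to the \emph{list} $\ell$, which we treat as a finite set of names. The first four forms are \emph{atomic}. The terms $t,u,t_j$ and the members of lists, at any depth of an assertion, are its \emph{sides}. Outside equalities, a side that contains a bound variable must be just that variable. We identify assertions up to renaming of bound variables, and keep bound variables distinct from each other and from free variables.

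The \emph{public terms} $\pubs(\alpha)$ are the terms at the maximal term positions of $\alpha$ that contain no bound variable.\footnote{Maximality is by position, so a side without bound variables is always public. In~\cite{RSS23} the sides of predicates and list assertions are names or variables, with the remark that arbitrary terms could be allowed. We allow them.} They are communicated along with $\alpha$. We say that $S$ \emph{covers} $\alpha$ if $\pubs(\alpha)\subseteq D(S)$.

\subsection{Abstractability and proof systems}
Sequents have the form $S;A\vdash\alpha$, where $S$ consists of terms and $A$ of assertions. A variable $x$ is \emph{abstractable} in $\alpha$ if the following holds for every occurrence of $x$ in a side of an equality. All terms on the path from the root of that side to the occurrence, and their siblings, are derivable from $S$ together with $x$ and the variables bound above that equality.

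The rules are in Table~\ref{tab:rules}. The first group forms the system $\deq$. The first two groups form the system $\da$ of~\cite{RSS23}. Adding $\vee\rn i$ and $\vee\rn e$ gives $\dv$, and further adding $\rn{cmp}$ gives $\dc$. The system $\dn$ is $\dc$ with $\rn{cmp}$ restricted to names $s,t$.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{2.7}
\begin{tabular}{|c|}
\hline
$\dfrac{\alpha\in A}{\alpha}\,\rn{ax}\qquad
\dfrac{S\dy t}{t\bowtie t}\,\rn{eq}\qquad
\dfrac{s\bowtie t}{t\bowtie s}\,\rn{sym}\qquad
\dfrac{s\bowtie t\quad t\bowtie u}{s\bowtie u}\,\rn{trans}$\\
$\dfrac{s_1\bowtie t_1\ \cdots\ s_r\bowtie t_r}{f(\bar s)\bowtie f(\bar t)}\,\rn{cons}\qquad
\dfrac{f(\bar s)\bowtie f(\bar t)}{s_j\bowtie t_j}\,\rn{proj}$\quad ($f(\bar s),f(\bar t)$ open for $S$)\\
$\dfrac{t\lm\ell\quad t\bowtie u}{u\lm\ell}\,\rn{subst}\qquad
\dfrac{t\lm\{a\}}{t\bowtie a}\,\rn{prom}\qquad
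\dfrac{t\lm\ell\quad t\lm\ell'}{t\lm\ell\cap\ell'}\,\rn{int}\qquad
\dfrac{t\bowtie a\quad a\in\ell\subseteq D(S)}{t\lm\ell}\,\rn{wk}$\\[2mm]
\hline
$\dfrac{\alpha_0\quad\alpha_1}{\alpha_0\wedge\alpha_1}\,{\wedge}\rn i\qquad
\dfrac{\alpha_0\wedge\alpha_1}{\alpha_j}\,{\wedge}\rn e\qquad
\dfrac{\alpha\quad S\dy k}{\pk(k)\says\alpha}\,\rn{say}$\\
$\dfrac{\alpha[t/x]\quad S\dy t}{\exists x.\alpha}\,\exists\rn i$\quad ($x$ abstractable)\qquad
$\dfrac{\exists x.\alpha\qquad S,y;\,A,\alpha[y/x]\vdash\gamma}{\gamma}\,\exists\rn e$\quad ($y$ fresh)\\[2mm]
\hline
$\dfrac{\alpha_j}{\alpha_0\vee\alpha_1}\,{\vee}\rn i\qquad
\dfrac{\alpha_0\vee\alpha_1\qquad S;A,\alpha_0\vdash\gamma\qquad S;A,\alpha_1\vdash\gamma}{\gamma}\,{\vee}\rn e$\\
$\dfrac{s\bowtie t}{\gamma}\,\rn{cmp}$\quad ($s,t$ ground and distinct)\\[2mm]
\hline
\end{tabular}
\caption{Rules for assertions. The left side of a sequent is $S;A$ unless shown.}
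\label{tab:rules}
\end{table}

Every side is built by constructors from public terms and bound variables. This gives the following.

\begin{obs}\label{obs:cover}
If $S$ covers $\exists x.\alpha$ and $S\dy t$, then $x$ is abstractable in $\alpha$ and $S$ covers $\alpha[t/x]$.
\end{obs}

\subsection{Protocols and attacks}
A \emph{protocol} consists of finitely many \emph{roles} and a finite set $X_u$ of ground terms for each agent $u$. The set $X_I$ of the intruder contains at least one name. A role is a sequence of steps $\beta\Rightarrow\alpha$, read as ``receive $\beta$, then send $\alpha$''. A term $t$ used as a message stands for $t\bowtie t$. A \emph{session} is a prefix of a role, assigned to an honest agent, in which names replace the free variables that first occur in a send. The remaining free variables are renamed so that different sessions share none.

Let $\xi=(u_i:\beta_i\Rightarrow\alpha_i)_{1\le i\le m}$ be an interleaving of sessions. The \emph{states} of the intruder and of the acting agent are $(S_i;A_i)$ and $(U_i;B_i)$, where
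\begin{align*}
A_i&=(\alpha_j)_{j\le i}, & S_i&=X_I\cup\pubs(A_i),\\
B_i&=(\beta_j)_{j\le i,\ u_j=u_i}, & U_i&=X_{u_i}\cup\pubs(B_i).
\end{align*}

\begin{definition}
Fix a proof system $\vdash$. Let $\gamma$ be an assertion, the \emph{secret}, and let $\sigma$ map the free variables of $\xi$ and $\gamma$ to ground terms. Then $(\xi,\sigma)$ is a \emph{run} if, for $1\le i\le m$:
\begin{description}
\item[(R1)] $U_i$ covers $\alpha_i$, and $U_i;B_i\vdash\alpha_i$;
\item[(R2)] $\sigma(S_{i-1})$ covers $\sigma(\beta_i)$, and $\sigma(S_{i-1};A_{i-1})\vdash\sigma(\beta_i)$.
\end{description}
It is an \emph{attack} if (R2) also holds for $i=m+1$, with $\beta_{m+1}=\gamma$.
\end{definition}

This is the definition of~\cite{RSS23}, with the covering conditions made explicit. Without disjunction they follow from derivability~\cite[Lemma~15]{RSS23}. With disjunction they have to be stated, since otherwise an agent could transmit a term it does not know by placing it in an unused disjunct.

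\begin{definition}[Insecurity problem]
Given a protocol, a secret and a number $K$ in unary, decide whether there is an attack with at most $K$ sessions. We write $n$ for the length of the input, and $d$ for $K$ times the largest number of occurrences of $\vee$ in a role.
\end{definition}

Thus $\xi$ has at most $d\le n^2$ disjunctions. Those in the secret do not count towards $d$.

\section{Results and proof strategy}\label{sec:strategy}

\begin{theorem}\label{thm:main}
The insecurity problem for $\dc$ is decidable in nondeterministic time $2^{O(d)}n^{O(1)}$. Hence it is in NEXPTIME, and in NP when $d=O(\log n)$. For quantifier-free instances it is in $\Sigma_2^p$. Over the standard theory these three problems are complete for their classes, even when $K=1$.
\end{theorem}

\begin{theorem}\label{thm:undec}
Over the standard theory, the insecurity problems for $\dv$ and $\dn$ are undecidable. This holds for $K=1$ and a fixed protocol with one role, whose sends contain two occurrences of $\vee$ and whose receives contain two more. Both problems are also undecidable for quantifier-free instances.
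\end{theorem}

Both proofs begin by splitting a state into at most $2^d$ cases with atomic hypotheses. The intruder must choose one substitution $\sigma$ that works in all of them, but may choose different witnesses in each.

For Theorem~\ref{thm:main}, we show that each case depends on only polynomially many ground terms, however large $\sigma$ is. Think of deriving equalities as merging classes of terms. Until $\rn{cmp}$ applies, no class has two ground members. So each ground term involved can be charged to a different non-ground term. There are few non-ground terms, because $\sigma$ adds none and witnesses can be made small. We then keep the ground terms on which some case depends, and collapse the rest of $\sigma$.

Different cases can depend on different parts of $\sigma$. This lets a message serve as an exponentially large table, which gives NEXPTIME-hardness. Without $\rn{cmp}$, even a single false case can relate two arbitrarily large messages leaf by leaf. Two such cases are enough to check a computation, which gives Theorem~\ref{thm:undec}.

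\section{Solving the insecurity problem for \texorpdfstring{$\dc$}{the comparison system}}\label{sec:upper}

\subsection{Cases}
A \emph{world} is a pair $(T;E)$ of finite sets, where $E$ consists of atomic assertions covered by $T$. By induction on derivations, the sides of every equality or list assertion that is $\deq$-derivable from a world lie in $D(T)$. The world is \emph{contradictory} if $T;E\deq s\bowtie t$ for some distinct ground $s,t$.

\begin{definition}
A world $(T;E)$ \emph{forces}
\begin{itemize}
\item an equality or list assertion, if it derives it in $\deq$;
\item a predicate assertion, if that assertion is in $E$;
\item $t\says\alpha$, if this is in $E$, or if $t=\pk(k)$ with $T\dy k$ and the world forces $\alpha$;
\item $\alpha\wedge\beta$ (respectively $\alpha\vee\beta$), if it forces both (respectively one) of $\alpha,\beta$;
\item $\exists x.\alpha$, if it forces $\alpha[t/x]$ for some $t\in D(T)$.
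\end{itemize}
\end{definition}

Suppose $S$ covers $A$. A \emph{case} of $(S;A)$ is obtained by applying the following steps until all hypotheses are atomic. Replace a conjunction by both conjuncts. Replace a disjunction by one disjunct. Replace $\exists x.\alpha$ by $\alpha[y/x]$, and add the fresh variable $y$ to the set of terms. Each case is a world, by Observation~\ref{obs:cover}. We fix one fresh variable for each occurrence of a quantifier. Then, for ground $\sigma$, the cases of $\sigma(S;A)$ are the images under $\sigma$ of the cases of $(S;A)$.

\begin{lemma}\label{lem:cases}
Let $S$ cover $A$ and $\gamma$. Then $S;A\dc\gamma$ iff every case of $(S;A)$ is contradictory or forces $\gamma$. The same holds for $\dn$ with ``is contradictory'' replaced by ``equates two distinct names in $\deq$'', and for $\dv$ with this alternative omitted.
\end{lemma}
\begin{proof}
We treat $\dc$. The other two proofs differ only in the step for $\rn{cmp}$.

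$(\Rightarrow)$ Fix a non-contradictory world $(T;E)$. We show by induction on a derivation of $S';A'\vdash\gamma'$ that, for every substitution $\rho$ such that $\rho(S')\subseteq D(T)$ and the world forces $\rho(A')$, it also forces $\rho(\gamma')$.

This is immediate for $\rn{ax}$. By (D1), $\rho$ turns an instance of any other rule of $\deq$ into an instance whose side conditions hold for $T$. The steps for $\wedge\rn i$, $\wedge\rn e$, $\vee\rn i$, $\exists\rn i$ and $\rn{say}$ follow from (D1) and the definition of forcing. For $\vee\rn e$, one disjunct is forced, and we use the corresponding premise. For $\exists\rn e$, the first premise supplies a witness $t\in D(T)$. We use the second premise with $\rho$ modified to send $y$ to $t$, which affects nothing else since $y$ is fresh. For $\rn{cmp}$, $\rho$ fixes the ground premise, so the world would be contradictory.

Every case of $(S;A)$ contains $S$ and forces $A$, with the fresh variables as witnesses. So we may take $\rho$ to be the identity.

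$(\Leftarrow)$ A contradictory case derives $\gamma$ by $\rn{cmp}$. A case that forces $\gamma$ derives it by induction on the definition of forcing, where Observation~\ref{obs:cover} justifies each use of $\exists\rn i$. We combine these derivations by undoing the steps that produced the cases, using $\wedge\rn e$, $\vee\rn e$ and $\exists\rn e$.
\end{proof}

Call a protocol \emph{consistent} if, in each of its $\dc$-runs, no state $(U_i;B_i)$ or $\sigma(S_i;A_i)$ has a contradictory case. The next lemma shows that Theorem~\ref{thm:main} contains the NP bound of~\cite{RSS23}.

\begin{lemma}\label{lem:conservative}
A consistent protocol has the same attacks in $\dv$, $\dn$ and $\dc$. Every protocol without $\vee$ is consistent. If the secret has no $\vee$ either, these are also its attacks in $\da$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem:cases}. For the second, interpret assertions over ground terms, reading $\bowtie$ as identity and $\lm$ as membership, and taking all predicate and \emph{says} assertions to be true. Every rule of $\dc$ is sound for this interpretation. By induction on $i$, using (R2) and then (R1), $\beta_i$ and $\alpha_i$ are true under $\sigma$. Without $\vee$, each state has a single case. This case is true under an extension of $\sigma$, so it is not contradictory. Finally, if $\vee$ does not occur at all, the derivations built in Lemma~\ref{lem:cases} use only rules of $\da$.
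\end{proof}

\subsection{Local proofs for \texorpdfstring{$\deq$}{equalities}}
Fix a world $(T;E)$. ``Open'' now means open for $T$. Let $Z$ be a finite subterm-closed set containing $\st(T,E)$, and let $V=Z\cap D(T)$. Then $V$ contains the children of its open members. By (D2), it also contains every member of $D(T)$ that is not open.

Given an equivalence on $V$ and a class $c$, call a list $\ell$ \emph{basic} for $c$ if $E$ contains $s\lm\ell$ for some $s\in c$, or if $\ell\subseteq V$ and $\ell$ meets $c$. Let $\Lambda(c)$ be the set of intersections of nonempty families of lists basic for $c$. Let $\sim$ be the least equivalence on $V$, with classes $[t]$, that satisfies the following.
\begin{description}
\item[(C1)] If $s\bowtie t$ is in $E$, then $s\sim t$.
\item[(C2)] If $f(\bar s),f(\bar t)\in V$ are open and $s_j\sim t_j$ for all $j$, then $f(\bar s)\sim f(\bar t)$.
\item[(C3)] If $f(\bar s),f(\bar t)\in V$ are open and $f(\bar s)\sim f(\bar t)$, then $s_j\sim t_j$ for all $j$.
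\item[(C4)] If $\{a\}\in\Lambda([t])$, then $t\sim a$.
\end{description}

We extend $V/{\sim}$ to an algebra $M$, generated from the classes as follows. If there is an open $f(\bar s)\in V$ with $[s_j]=m_j$ for all $j$, put $f^M(\bar m)=[f(\bar s)]$. Otherwise $f^M(\bar m)$ is a new \emph{formal} element $\langle f,\bar m\rangle$. The operation $f^M$ is well defined by (C2), and injective by (C3). Note that if $f^M(\bar m)$ is a class, so is each $m_j$.

The \emph{value} of $t\in D(T)$ is $\sem t=[t]$ if $t$ is not open, and $\sem{f(\bar t)}=f^M(\sem{t_1},\dots,\sem{t_r})$ for open terms. By induction, $\sem t=[t]$ for every $t\in V$.

\begin{lemma}\label{lem:local}
Let $s,t\in D(T)$.
\begin{enumerate}
\item $T;E\deq s\bowtie t$ iff $\sem s=\sem t$.
\item $T;E\deq t\lm\ell$ iff $\sem t$ is a class and $\ell\in\Lambda(\sem t)$.
\item These conditions, and whether $(T;E)$ is contradictory, can be decided in time polynomial in the DAG size of the data.
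\end{enumerate}
\end{lemma}
\begin{proof}
The forward directions of 1 and 2 are proved together by induction on derivations. For $\rn{ax}$ and $\rn{wk}$ we use (C1) and the definition of basic lists. The terms in the conclusion of $\rn{cons}$ and in the premise of $\rn{proj}$ are open, so these steps hold because $f^M$ is an injective function. For $\rn{prom}$ we use (C4). The other rules are immediate.

Conversely, if the members of a class $c$ are provably equal, then $\rn{subst}$, $\rn{wk}$ and $\rn{int}$ derive $t\lm\ell$ for all $t\in c$ and $\ell\in\Lambda(c)$. So each of (C1)--(C4) preserves provable equality, and $\sim$-related terms are provably equal. By induction on $t$, using $\rn{cons}$, a term $t$ whose value is a class is provably equal to the members of that class. This proves 2, and proves 1 when the common value is a class. If the common value is formal, then $s$ and $t$ are open, have the same operator, and have children with equal values. We conclude by induction and $\rn{cons}$.

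For 3, compute $\sim$ by merging classes. To test whether a list $\ell\subseteq V$ is in $\Lambda(c)$, take the lists containing $\ell$ that $E$ attaches to members of $c$, and the sets $\ell\cup\{a\}$ for names $a\in c$. Check that this family is nonempty and has intersection $\ell$. By including $s$ and $t$ in $Z$, we decide 1 and 2.

If two distinct ground terms have the same formal value, then some two distinct children of theirs have a common value. So the world is contradictory iff some class is the value of two ground terms. The ground terms with value $c$ are generated by a tree grammar. It has a production $c\to t$ for each ground non-open $t\in c$, and $c\to f([s_1],\dots,[s_r])$ for each open $f(\bar s)\in c$. Apply the productions bottom-up, storing as a DAG the first term found for each class. Either some production yields a second term for a class, or we reach a fixed point, and then no class generates any term other than its stored one. This takes polynomial time.
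\end{proof}

\subsection{Small witnesses}
Let $T$ cover $\gamma$. The \emph{weight} $w$ of $(T;E)$ and $\gamma$ is their total number of symbols, with each maximal ground subterm counted as one symbol. Applying a ground substitution does not increase the weight.

A \emph{selection} of $\gamma$ is a set $G$ of \emph{goals}, obtained by decomposing $\gamma$ as follows. Take both parts of a conjunction, and one part of a disjunction. Replace $\exists z.\alpha$ by $\alpha$, and call $z$ an \emph{unknown}. Either keep $t\says\alpha$ as a goal, or replace it by a goal $\key(t)$ and go on to decompose $\alpha$. A map $\mu$ from the unknowns to $D(T)$ \emph{solves} $G$ if
\begin{itemize}
\item $T;E\deq\mu(g)$ for each equality or list goal $g$;
\item $\mu(g)\in E$ for each predicate or \emph{says} goal $g$;
\item $\mu(t)=\pk(k)$ with $k\in D(T)$, for each goal $\key(t)$.
\end{itemize}
By unfolding the definition, the world forces $\gamma$ iff some selection of $\gamma$ has a solution. A \emph{pattern} is a subterm of a goal that contains an unknown.

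\begin{lemma}\label{lem:witness}
If a selection $G$ has a solution, then it has a solution $\nu$ such that $\st(\rng\,\nu)$ has $O(w)$ members outside $\st(T,E,\gamma)$.
\end{lemma}
\begin{proof}
We may assume there is an unknown, so that $T$ has a member $t_0$. If $t$ contains an unknown in a goal $\key(t)$, then $t$ is an unknown $z$. In that case substitute $\pk(z')$ for $z$ everywhere, with $z'$ a new unknown, and drop the goal. The solutions before and after this change correspond, and the number of patterns stays $O(w)$. So we may assume that $\key$ goals have no unknowns.

Take $Z=\st(T,E,\gamma)$, and let $\mu$ be a solution. Let $Q$ be the set of values $\sem{\mu(p)}$ of the patterns $p$ in equality and list goals. Define $\rep:M\to D(T)$ recursively. For a class $c$, let $\rep(c)$ be any member of $c$. For a formal element, let
\[
\rep(\langle f,\bar m\rangle)=
\begin{cases}
f(\rep(m_1),\dots,\rep(m_r))&\text{if }\langle f,\bar m\rangle\in Q,\\
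t_0&\text{otherwise.}
\end{cases}
\]
Put $\nu(z)=\mu(z)$ if $\mu(z)\in V$, and $\nu(z)=\rep(\sem{\mu(z)})$ otherwise. At most $|Q|$ members of $\st(\rng\,\nu)$ lie outside $Z$.

If $z$ occurs in a predicate or \emph{says} goal, then $\mu(z)\in\st(E)\cap D(T)\subseteq V$. So $\nu$ and $\mu$ agree on these goals.

Let $e(m)=\sem{\rep(m)}$, and note that $e$ fixes every class. We claim that $\sem{\nu(p)}=e(\sem{\mu(p)})$ whenever $p$ is a side of an equality or list goal, or a child of a pattern in such a goal. If $p$ has no unknown, it is a public term of $\gamma$, so it is in $V$ and the claim holds. If $p$ is an unknown, it holds by the choice of $\nu$. Otherwise let $p=f(\bar p)$ and $m_j=\sem{\mu(p_j)}$. Both $\mu(p)$ and $\nu(p)$ are open, and by induction
\[
\sem{\mu(p)}=f^M(\bar m),\qquad \sem{\nu(p)}=f^M(e(m_1),\dots,e(m_r)).
\]
If $f^M(\bar m)$ is a class, then $e$ fixes it and all the $m_j$, and the claim follows. If it is formal, it belongs to $Q$, and the claim follows from the definition of $\rep$.

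By the claim and Lemma~\ref{lem:local}, $\nu$ satisfies the equality and list goals too.
\end{proof}

\subsection{The terms on which a case depends}
Let $h$ be a map from ground terms to ground terms that fixes every name. Extend it to non-ground terms by $h(x)=x$ and $h(f(\bar t))=f(h(\bar t))$, and to assertions by applying it to each side. We say that $h$ is \emph{faithful} on a set $W$ of ground terms if it is injective on $W$, and $h(f(\bar t))=f(h(\bar t))$ for every compound $f(\bar t)\in W$.

The next lemma is where the comparison rule is needed.

\begin{lemma}\label{lem:support}
Let $T$ cover $\gamma$, and suppose that the world $(T;E)$ is contradictory or forces $\gamma$. Then there is a set $W$ of $O(w)$ ground terms with the following property. Whenever $h$ is faithful on $W$ and $h(D(T))\subseteq D(h(T))$, the world $h(T;E)$ is contradictory or forces $h(\gamma)$.

If $T$, $E$ and $\gamma$ have no variables, free or bound, then $W$ can be chosen among names and the sides of $E$ and $\gamma$.
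\end{lemma}
\begin{proof}
If the world is contradictory, choose distinct ground terms $s,t$ that it equates, and let $Z=\st(T,E,s,t)$. Otherwise choose a selection $G$ with a solution $\nu$ as in Lemma~\ref{lem:witness}, and let $Z=\st(T,E,\nu(G))$. Either way, the number $N$ of non-ground terms in $Z$ is $O(w)$.

Start from the identity relation on $V$, and merge two classes at a time, as required by (C1)--(C4). Stop as soon as some class has two ground members, or when $\sim$ is reached. By Lemma~\ref{lem:local} and the choice of $Z$, a class with two ground members appears exactly when the world is contradictory.

Let $W_0$ be the set of ground terms in non-singleton classes when we stop. Before the last merge, every non-singleton class has at most one ground member, and hence at least one non-ground member. The last merge involves at most two further terms. So $|W_0|\le N+2$. If the world is contradictory, let $W=W_0$. Otherwise let $W$ also contain each ground term $\nu(p)$ such that $p$ is a pattern or $\key(p)$ is a goal.

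Let $h$ be as in the statement. We show that, at every stage of the merging,
\begin{quote}
$(*)$\quad $h(T;E)$ derives $h(s)\bowtie h(t)$ whenever $s$ and $t$ are in the same class, and derives $h(t)\lm\ell$ whenever $\ell\in\Lambda([t])$.
\end{quote}
The second part follows from the first by $\rn{subst}$, $\rn{wk}$ and $\rn{int}$, since $h$ fixes names and keeps them derivable. The first part holds initially by $\rn{eq}$. By $\rn{sym}$ and $\rn{trans}$, it is then enough to check the pair that causes each merge. For (C1) use $\rn{ax}$, and for (C4) use $\rn{prom}$. For (C2) and (C3), the two compound terms are distinct and end up in the same class. Each is therefore non-ground or in $W_0$, so $h$ commutes with its outermost operator. Their images are open for $h(T)$, and so $\rn{cons}$ or $\rn{proj}$ applies.

If the world is contradictory, two distinct members of $W$ share a class. Their images are ground and distinct, so $h(T;E)$ is contradictory by $(*)$.

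Otherwise let $\nu'(z)=h(\nu(z))$, which is in $D(h(T))$. For each compound pattern $p$, $h$ commutes with the outermost operators of $p$ and of $\nu(p)$. By induction on terms, $\nu'(h(g))=h(\nu(g))$ for every goal $g$. We check that $\nu'$ solves the selection $h(G)$ of $h(\gamma)$. For equality and list goals, the sides of $\nu(g)$ are in $V$, so Lemma~\ref{lem:local} and $(*)$ apply. For predicate and \emph{says} goals, $h(\nu(g))\in h(E)$. For a goal $\key(p)$ with $\nu(p)=\pk(k)$, we have $h(\nu(p))=\pk(h(k))$ and $h(k)\in D(h(T))$.

Finally, if there are no variables, then there are no patterns, and there is at most one merge. It is due to (C1) or (C4), since the identity relation satisfies (C2) and (C3). So the terms it merges are names or sides of $E$.
\end{proof}

\subsection{Small substitutions}
Fix an attack $(\xi,\sigma)$. Let $\cC$ be the set of subterms of $X_I$ and of the public terms of $\xi$ and $\gamma$. Let $\cD$ consist of the members of $\cC$ that are not variables. The first lemma below is the argument of~\cite{RT03}, which is also used in~\cite{RSS23}.

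\begin{lemma}\label{lem:earlier}
If $u\in\st(\sigma(S_i))\setminus\sigma(\cD)$ is compound, then $u$ is open for $\sigma(S_j)$ for some $j<i$.
\end{lemma}
\begin{proof}
Since $\st(S_0)\subseteq\sigma(\cD)$, there is $j<i$ with $u\in\st(\sigma(S_{j+1}))\setminus\st(\sigma(S_j))$. As $u\notin\sigma(\cD)$, it is a subterm of $\sigma(x)$ for some variable $x$ of $S_{j+1}$. This variable occurs in a public term of one of $\beta_1,\dots,\beta_{j+1}$. By the covering condition in (R2), $u$ is a subterm of a term derivable from $\sigma(S_j)$. In a derivation of that term, take a minimal subderivation whose conclusion contains $u$. It is not an axiom, by the choice of $j$, and it does not end in a destructor, by minimality. So it ends in a constructor, and by minimality its conclusion is $u$.
\end{proof}

We now shrink $\sigma$ while keeping a prescribed set of terms intact. Unlike in~\cite{RSS23}, we cannot send all discarded terms to one name, since $\rn{cmp}$ depends on certain terms being different. We give them distinct codes, as is usual for disequality constraints.

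\begin{lemma}\label{lem:shrink}
For every finite set $W$ of ground terms there is a map $h$, faithful on $W\cup\cN$, such that the substitution $\sigma^*(x)=h(\sigma(x))$ satisfies the following.
\begin{enumerate}
\item $\sigma^*$ has size $O(|W|+|\cC|)$.
\item $h(\sigma(t))=\sigma^*(t)$ for all $t\in\cC$.
\item $h(D(\sigma(S_i)\cup Y))\subseteq D(\sigma^*(S_i)\cup Y)$ for all $i$ and all sets $Y$ of variables.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\kappa$ bound the heights of the major premises in the destructor schemas. Let $H$ consist of the compound members of $W$, and the compound terms that occur at depth at most $\kappa$ in a member of $\sigma(\cD)$. Let $L=\{b_1,\dots,b_q\}$ consist of the compound children of members of $H$ that are not in $H$. Both sets have size $O(|W|+|\cC|)$.

Choose a name $a\in X_I$, and put $e_0=a$ and $e_{j+1}=(a,e_j)$. The \emph{code} of $b_j$ is the pair $(e_{|H|+j},e_{|H|+j})$. Let $h$ fix names, send each $f(\bar t)\in H$ to $f(h(\bar t))$, send each $b_j$ to its code, and send all other compound ground terms to $a$. Then 1 holds, and 2 follows by induction on $t$.

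For $t\in H$, either $h(t)$ has a code as a proper subterm, or all compound subterms of $t$ are in $H$, so that $h(t)=t$ has height at most $|H|$. A code has height greater than $|H|$, and has no code as a proper subterm. So $h(t)$ is not a code. Thus $\cN$, $L$ and $H$ have disjoint images, and $h$ is injective on their union by induction on terms. In particular, it is faithful on $W\cup\cN$.

We prove 3 by induction on $i$, and within that by induction on a smallest derivation of a term $t$. For an axiom, use 2. For a constructor with $t=f(\bar t)$, the term $h(t)$ is either $f(h(\bar t))$ or is built from $a$ by pairing. For a destructor, the major premise $u$ is in $\st(\sigma(S_i))$ by (D2), and two cases arise.
\begin{itemize}
\item If $u\in\sigma(\cD)$, then $H$ contains the instances of all compound subterms of the schema. So $h$ maps this step to another instance of the same schema.
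\item Otherwise $t$, being a child of $u$, is in $D(\sigma(S_j))$ for some $j<i$ by Lemma~\ref{lem:earlier}. The outer induction hypothesis applies.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:small}
If $(\xi,\sigma)$ is a $\dc$-attack with at most $K$ sessions, then there is a $\dc$-attack $(\xi,\sigma^*)$ where $\sigma^*$ has size at most $2^dn^{O(1)}$. For quantifier-free instances the bound is $n^{O(1)}$.
\end{theorem}
\begin{proof}
Let $1\le i\le m+1$, and let $(T;E)$ be a case of $(S_{i-1};A_{i-1})$. By Lemma~\ref{lem:cases}, $\sigma(T;E)$ is contradictory or forces $\sigma(\beta_i)$. Their weight is $n^{O(1)}$, independently of $\sigma$. Let $W$ be the union of the sets given by Lemma~\ref{lem:support}, over all $i$ and all cases. Then $|W|\le2^dn^{O(1)}$. Take $h$ and $\sigma^*$ from Lemma~\ref{lem:shrink}.

Every side of $E$ or $\beta_i$ is built from members of $\cC$ and bound or fresh variables, and each compound term formed along the way contains such a variable. These compound terms remain non-ground under $\sigma$, so $h$ commutes with their operators. By part 2 of Lemma~\ref{lem:shrink},
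\[
h(\sigma(T;E))=\sigma^*(T;E)\qquad\text{and}\qquad h(\sigma(\beta_i))=\sigma^*(\beta_i).
\]
The set $T$ is $S_{i-1}$ together with fresh variables, so part 3 supplies the remaining hypothesis of Lemma~\ref{lem:support}. Hence every case of $\sigma^*(S_{i-1};A_{i-1})$ is contradictory or forces $\sigma^*(\beta_i)$. Parts 2 and 3 also show that $\sigma^*(S_{i-1})$ covers $\sigma^*(\beta_i)$. By Lemma~\ref{lem:cases}, (R2) holds for $\sigma^*$. Condition (R1) does not involve the substitution.

In a quantifier-free instance, all the sets from Lemma~\ref{lem:support} lie in $\sigma(\cC)\cup\cN$, so we can take $W=\sigma(\cC)$.
\end{proof}

\subsection{The decision procedure}
\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Guess at most $K$ sessions and an interleaving $\xi$. This takes polynomially many bits, since names that are not in the input are interchangeable. Guess $\sigma$ within the bound of Theorem~\ref{thm:small}, and check the covering conditions using (D2).

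For each derivability condition in (R1) and (R2), go through the at most $2^d$ cases of its left side. Test whether the case is contradictory, by Lemma~\ref{lem:local}. If it is not, guess a selection of the right side and a solution as in Lemma~\ref{lem:witness}, and verify it using Lemma~\ref{lem:local} and (D2). This is correct by Lemma~\ref{lem:cases}. Each test is polynomial in $n$ and the size of $\sigma$, so the total time is $2^{O(d)}n^{O(1)}$.

For quantifier-free instances, $\sigma$ has polynomial size, and forcing can be evaluated in polynomial time by recursion on the assertion. Guessing $(\xi,\sigma)$ and then choosing a condition and a case universally gives a $\Sigma_2^p$ procedure.
\end{proof}

\section{Lower bounds}\label{sec:lower}
We now work in the standard theory, with $K=1$. There is one honest agent, who knows all the names mentioned. For a name $k$ unknown to the intruder, let
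\[
\tau(t)\ =\ \pk(k)\says(t\bowtie t).
\]
If a name occurs in $X$ only as the argument of $\pk$, then the same is true in $D(X)$. In both protocols below, the value of each variable is itself derivable by the intruder when it is first received. By induction along a run, the intruder never derives a name that the protocol uses only under $\pk$, and that is otherwise absent from $X_I$. In particular, a case of an intruder state forces $\tau(t)$ only if it contains $\tau(t)$. We use such assertions to label cases.

\subsection{Messages as tables}
A \emph{dependency quantified Boolean formula} consists of universal variables $p_1,\dots,p_r$, existential variables $q_1,\dots,q_s$, a sequence $I_j$ of distinct indices from $\{1,\dots,r\}$ for each $q_j$, and a formula $\varphi$ built from literals by $\wedge$ and $\vee$. It is \emph{true} if there are Boolean functions $F_j$ such that $\varphi$ holds for all values of the $p_i$ when $q_j=F_j((p_i)_{i\in I_j})$. Deciding truth is NEXPTIME-complete~\cite{PRA01,CHLT22}.

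\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Let $X_I$ consist of $\pk(k)$ and names $0$, $1$ and $a_{i,b}$, for $1\le i\le r$ and $b\in\{0,1\}$. Write $\tau_{i,b}$ for $\tau(a_{i,b})$. The only role has the single step
\[
(x_1,\dots,x_s)\ \Rightarrow\ \tau(0)\wedge\bigwedge_{i=1}^r(\tau_{i,0}\vee\tau_{i,1}),
\]
where tuples are nested pairs. It satisfies (R1). For a sequence $I$ of indices, define an assertion of size $O(|I|+1)$ by
\begin{align*}
\leaf^b_{\varepsilon}(x)&=(x\bowtie b),\\
\leaf^b_{iI}(x)&=\exists y\,\exists z.\ \bigl((\tau_{i,0}\wedge x\bowtie(y,z))\vee(\tau_{i,1}\wedge x\bowtie(z,y))\bigr)\wedge\leaf^b_I(y).
\end{align*}
Obtain $\varphi^*$ from $\varphi$ by replacing $p_i$, $\neg p_i$, $q_j$ and $\neg q_j$ with $\tau_{i,1}$, $\tau_{i,0}$, $\leaf^1_{I_j}(x_j)$ and $\leaf^0_{I_j}(x_j)$ respectively. The secret is $\tau(0)\wedge\varphi^*$. Its first conjunct ensures that an attack executes the step.

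The cases of the final intruder state correspond to the valuations $v$ of $p_1,\dots,p_r$. They contain only \emph{says} assertions, so the equalities they derive are exactly the $t\bowtie t$ with $t$ derivable. None is contradictory, and indeed the protocol is consistent. The case $v$ forces $\tau_{i,b}$ iff $v(p_i)=b$. Read $(v(p_i))_{i\in I}$ as a path through nested pairs, with $0$ for left and $1$ for right. Components of derivable pairs are derivable. So by induction on $I$, for derivable $t$, the case forces $\leaf^b_I(t)$ iff this path exists in $t$ and leads to the name $b$.

If the formula is true, let $\sigma(x_j)$ be the complete decision tree of $F_j$. Every case forces the secret, so this is an attack by Lemma~\ref{lem:cases}. Conversely, given an attack, let $F_j$ be $1$ exactly on the paths that lead to $1$ in $\sigma(x_j)$. Whenever a case forces the translation of a literal, that literal is true. Since $\varphi$ is monotone in its literals, it holds for every $v$.

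This proves NEXPTIME-hardness. When $r=0$ we have $d=0$, and the reduction is from Boolean satisfiability. When all the $I_j$ are empty, the instance is quantifier-free, and the reduction is from the $\Sigma_2^p$-complete problem of deciding $\exists\bar q\,\forall\bar p.\,\varphi$.
\end{proof}

\begin{example}
Take $2r$ universal variables, and one variable $q_1$ that depends on all of them in order. Let $\varphi$ say that $q_1$ holds iff $p_i=p_{r+i}$ for all $i\le r$. The instance has $O(r)$ symbols, $d=2r$, and it has an attack. In every attack, the $2^r$ subterms of $\sigma(x_1)$ at depth $r$ are pairwise distinct. So the exponential dependence on $d$ in Theorem~\ref{thm:small} is necessary.
\end{example}

\subsection{Undecidability for \texorpdfstring{$\dv$ and $\dn$}{the other systems}}
For pairs of words $(u_1,v_1),\dots,(u_p,v_p)$ over an alphabet $\Sigma$ and a sequence $J=j_1\cdots j_q$ of indices, write $u_J=u_{j_1}\cdots u_{j_q}$, and similarly $v_J$. We fix pairs for which the following problem is undecidable:
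\begin{quote}
Given a word $w$, is there a nonempty $J$ with $u_J=w\,v_J$?
\end{quote}
Such pairs come from the reduction of Turing machine acceptance to the modified Post correspondence problem~\cite[Section~8.5]{HU79}, applied to a universal machine. In that reduction the input affects only the initial pair. We list every pair twice, so that consecutive indices in $J$ can be assumed distinct.

We first restate this problem in terms of rewriting. For a sequence of terms, in particular for a word, write $s_1\cdots s_q\cdot t$ for $(s_1,(s_2,\dots(s_q,t)\dots))$. A \emph{rewrite rule} $a\to t$ has a name on the left and a ground term on the right. For a set $\cR$ of rules, $s\rw_{\cR}t$ means that $t$ is obtained from $s$ by simultaneously rewriting some occurrences of names, possibly none.

\begin{lemma}\label{lem:chain}
For ground $s$ and $z$, we have $z\rw_{\cR}(s,z)$ iff there are a rule $e\to(s_0,e)$ in $\cR$ and a sequence $s_0\rw_{\cR}\cdots\rw_{\cR}s_m=s$, with $m\ge0$, such that $z=s_{m-1}\cdots s_0\cdot e$.
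\end{lemma}
\begin{proof}
If $z$ is a name, then $z\rw_{\cR}(s,z)$ says that $z\to(s,z)$ is a rule. If $z$ is compound, it says that $z=(s',z')$ with $s'\rw_{\cR}s$ and $z'\rw_{\cR}(s',z')$. Both directions follow by induction.
\end{proof}

The \emph{base names} are the letters of $\Sigma$, $\#$, $\nil$, and \emph{markers} $l_i,r_i$ for $0\le i\le p$. The \emph{auxiliary names} are $Z_0$, $Z$, and $L_i,R_i$ for $0\le i\le p$. Let $\cG$ consist of the following rules, for all $a\in\Sigma$ and $0\le i\le p$:
\begin{gather*}
Z_0\to(Z,Z_0),\qquad Z\to((L_i,R_i),Z),\qquad Z\to\nil,\\
L_i\to(a,L_i),\qquad L_i\to l_i,\qquad R_i\to(a,R_i),\qquad R_i\to r_i.
\end{gather*}
Let $\cR$ consist of $\cG$ and the following rules, for $0\le i\le p$ and $1\le j\le p$ with $i\ne j$:
\[
\nil\to((l_0,r_0),\nil),\qquad l_i\to u_j\cdot l_j,\qquad r_i\to v_j\cdot r_j,\qquad l_j\to\#,\qquad r_j\to\#.
\]
A \emph{configuration} is a term $(u\cdot l_i,v\cdot r_i)$, with $u,v\in\Sigma^*$ and the same index on both markers. The terms without auxiliary names that $\cG$ generates from $Z$ are exactly the terms $s_1\cdots s_q\cdot\nil$ in which every $s_j$ is a configuration.

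\begin{lemma}\label{lem:pcp}
There is a nonempty $J$ with $u_J=w\,v_J$ iff there are ground terms $t,z,z'$ such that $z$ has no auxiliary names and
\[
z\rw_{\cR}((w\cdot t,t),z),\qquad z'\rw_{\cG}(z,z').
\]
In that case $t$ and $z$ can be built by pairing from base names, and $z'$ from base and auxiliary names.
\end{lemma}
\begin{proof}
Let $J=j_1\cdots j_q$ be a solution with consecutive indices distinct. Start from $s_0=(l_0,r_0)$, and rewrite both markers according to $j_1,\dots,j_q$, obtaining configurations $s_1,\dots,s_q$. One more step gives $(u_J\cdot\#,v_J\cdot\#)$, which is $(w\cdot t,t)$ for $t=v_J\cdot\#$. By Lemma~\ref{lem:chain}, $z=s_q\cdots s_0\cdot\nil$ satisfies the first condition. As $\cG$ generates $z$ from $Z$, the same lemma with the rule $Z_0\to(Z,Z_0)$ gives $z'$.

Conversely, apply Lemma~\ref{lem:chain} to the first condition. The name $e$ occurs in $z$, so it is not auxiliary. It is not a marker, since no marker occurs on the right of one of its own rules. So $e=\nil$, and
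\[
z=s_{m-1}\cdots s_0\cdot\nil,\qquad (l_0,r_0)=s_0\rw_{\cR}\cdots\rw_{\cR}s_m=(w\cdot t,t).
\]
The two components of $s_m$ have the same rightmost leaf, so $m\ge1$.

By Lemma~\ref{lem:chain} and the second condition, $\cG$ generates $z$ from $Z$, from a letter, or from some $(L_i,R_i)$. Only $Z$ can generate a term containing $\nil$. So $s_0,\dots,s_{m-1}$ are configurations.

In a configuration only the markers can be rewritten, and rewriting a marker changes the rightmost leaf of its component. Hence a step between two configurations either changes nothing, or appends $u_j$ and $v_j$ for the same $j$. Thus $s_{m-1}=(u_J\cdot l_i,v_J\cdot r_i)$ for some $J$, which is nonempty if $i\neq0$. The last step makes the rightmost leaves equal, so it rewrites both markers to $\#$. Therefore $i\ne0$, $t=v_J\cdot\#$ and $u_J=w\,v_J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
For each rule $\rho\in\cR$ take a new name $c_\rho$, and call $o_\rho=\pk(c_\rho)$ a \emph{hole}. Let $\theta_1$ be the map on terms that replaces every hole by the left side of its rule, and let $\theta_2$ replace it by the right side. For every ground term $x$ we have $\theta_1(x)\rw_{\cR}\theta_2(x)$, using only the rules whose holes occur in $x$. For $j=1,2$, let $\eta_j=\bigwedge_{\rho\in\cR}o_\rho\bowtie\theta_j(o_\rho)$. Define
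\begin{align*}
\delta&=\tau(0)\vee(\tau(1)\wedge\eta_1)\vee(\tau(2)\wedge\eta_2),\\
\beta&=\tau(0)\vee\bigl(\tau(1)\wedge x\bowtie z\wedge x'\bowtie z'\bigr)\vee\bigl(\tau(2)\wedge x\bowtie(y,z)\wedge x'\bowtie(z,z')\bigr).
\end{align*}
Let $X_I$ consist of $\pk(k)$, the base names, and further names $0,1,2,3$. The only role is
\[
\begin{array}{lrcl}
1.&(y,z)&\Rightarrow&\text{the tuple of auxiliary names}\\
2.&z'&\Rightarrow&\text{the tuple of holes $o_\rho$ with $\rho\in\cG$}\\
3.&x'&\Rightarrow&\delta\\
4.&\beta&\Rightarrow&\tau(y).
\end{array}
\]
It does not depend on $w$. It satisfies (R1), as the agent derives $\delta$ from $\tau(0)$. The secret is $\gamma_w=\exists v.\,\tau((w\cdot v,v))$. Once $\delta$ has been sent, the intruder state has three cases, which we number $0,1,2$ by their labels. We show that, in either system, there is an attack iff the conditions of Lemma~\ref{lem:pcp} can be met.

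\smallskip
\emph{From a solution to an attack.} Take $t,z,z'$ as in the last sentence of Lemma~\ref{lem:pcp}. Let $\sigma$ give $z$ and $z'$ these values, and put $\sigma(y)=(w\cdot t,t)$. Obtain $\sigma(x)$ from $\sigma(z)$ by putting the hole of the rule used at each rewritten leaf. Obtain $\sigma(x')$ from $\sigma(z')$ in the same way. Each value is derivable when it is needed, since step 2 reveals the holes of $\cG$, and all holes are public terms of $\delta$.

In case $j\in\{1,2\}$, the rules $\rn{ax}$, $\rn{eq}$ and $\rn{cons}$ derive $\sigma(x)\bowtie\theta_j(\sigma(x))$ and $\sigma(x')\bowtie\theta_j(\sigma(x'))$. These are the equalities that $\sigma(\beta)$ requires beside $\tau(j)$. Case $0$ forces the first disjunct. After step 4, every case forces $\gamma_w$, with witness $t$. By Lemma~\ref{lem:cases} we have an attack in $\dv$, and hence in $\dn$.

\smallskip
\emph{From an attack to a solution.} Take an attack in either system. Consider case $0$ of its final intruder state, or the only case if $\delta$ was not sent. It derives only trivial equalities, so it forces $\gamma_w$ by Lemma~\ref{lem:cases}. It therefore contains $\tau((w\cdot t,t))$ for some $t$. So all four steps were executed, and $\sigma(y)=(w\cdot t,t)$.

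A term derivable from a set contains only names that occur in that set. By the order of the steps, $\sigma(z)$ has no auxiliary names, the terms $\sigma(y)$, $\sigma(z)$ and $\sigma(z')$ have no holes, and $\sigma(x')$ has only holes of $\cG$.

Now consider case $j\in\{1,2\}$ of the state after step 3. We claim that $\theta_j(s)=\theta_j(s')$ whenever it derives $s\bowtie s'$ in $\deq$, and that $\theta_j(s)\in\ell$ whenever it derives $s\lm\ell$. Its equality hypotheses are trivial or come from $\eta_j$, so they satisfy the claim. No $c_\rho$ is derivable, so no hole is open. Hence $\theta_j$ commutes with the outermost operator of every open term, and $\rn{cons}$ and $\rn{proj}$ preserve the claim. The other rules preserve it because $\theta_j$ is a function that fixes names.

In particular, this case equates no two distinct names. So it forces $\sigma(\beta)$, and it must do so through the disjunct labelled $\tau(j)$. By the claim,
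\begin{align*}
\theta_1(\sigma(x))&=\sigma(z), & \theta_2(\sigma(x))&=(\sigma(y),\sigma(z)),\\
\theta_1(\sigma(x'))&=\sigma(z'), & \theta_2(\sigma(x'))&=(\sigma(z),\sigma(z')).
\end{align*}
Thus $t$, $\sigma(z)$ and $\sigma(z')$ meet the conditions of Lemma~\ref{lem:pcp}.

\smallskip
For quantifier-free instances, let the protocol depend on $w$. Replace $y$ by $(w\cdot y,y)$ in the receives, and use $\tau(3)$ both as the last send and as the secret. The same argument applies, with $t=\sigma(y)$.
\end{proof}

\section{Discussion and Future Work}\label{sec:disc}

\subsection{Doing without the comparison rule}
By Lemma~\ref{lem:conservative}, the upper bounds of Theorem~\ref{thm:main} hold for $\dv$ and $\dn$ on consistent protocols. So do the lower bounds, since the protocol used for them is consistent.

These two systems also have a decidable insecurity problem when disjunction occurs only in receives and in the secret. Each intruder state then has a single case, which is true in the sense of Lemma~\ref{lem:conservative}. So (R2) means the same as in $\dc$, and Theorem~\ref{thm:small} applies. Condition (R1) is decidable by Lemmas~\ref{lem:cases}, \ref{lem:local} and~\ref{lem:witness}. Two disjunctions in the sends give undecidability. We have not settled the case where exactly one disjunction is sent in a run.

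\subsection{Richer intruder theories}
Like~\cite{RSS23}, we have treated free terms with constructor and destructor rules. Lemma~\ref{lem:local} relies on operators being injective on derivable arguments, which fails for an operator such as \textsc{xor}. It remains open whether, with a suitably restricted projection rule, the bound of Lemma~\ref{lem:support} holds for such theories.

\end{document}
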